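\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{times}
\usepackage{mdframed}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), leftmargin=2.2em}
\setlist{nosep,topsep=0.2em}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newenvironment{problem}[1]
{\begin{mdframed}[userdefinedwidth=0.95\linewidth,align=center]\textbf{#1:} }
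{\end{mdframed}}

\title{Limits on Strictly $\Delta$-Modular IPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer program (IP) is $\Delta$-modular if its constraint matrix has full column rank and its full-size minors are at most $\Delta$ in absolute value. It is strictly $\Delta$-modular if these minors lie in $\{-\Delta,0,\Delta\}$. Such IPs are conjectured to be solvable in polynomial time for constant $\Delta$.

We show that this conjecture cannot be strengthened. Merely deciding feasibility of a strictly $\Delta$-modular IP is $\Wone$-hard with respect to $\Delta$, even if $\Delta$ is a product of two primes. Thus, unless $\FPT=\Wone$, polynomial time is out of reach as soon as $\Delta$ may grow, however slowly.

The hard instances consist of a transposed network matrix and one congruency constraint. For such systems, we show that the exponent of the running time is governed by the factorization of the modulus. Feasibility is fixed-parameter tractable for prime power moduli. For a product of two primes, we give an algorithm whose exponent is linear in the \emph{smaller} prime, which is optimal unless brute force can be beaten for the biclique problem. The conjecture for constant $\Delta$ is not settled here.
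\end{abstract}

\section{Introduction}

Integer programs $\min\{c^\top x\colon Ax\le b,\ x\in\Z^n\}$ are efficiently solvable when $A$ is totally unimodular (TU), and much recent work asks how far this extends to matrices with small subdeterminants. An integer matrix with $n$ columns and rank $n$ is \emph{$\Delta$-modular} if its $n\times n$ minors have absolute value at most $\Delta$. It is \emph{strictly $\Delta$-modular} if each of them is $0$ or $\pm\Delta$. We use the same terms for IPs with such constraint matrices. The guiding question is the following, which goes back to Shevchenko~\cite{She97}.

\begin{conjecture}\label{conj:main}
For each fixed $\Delta$, there is a polynomial-time algorithm for $\Delta$-modular IPs.
\end{conjecture}

Artmann, Weismantel, and Zenklusen~\cite{AWZ17} proved the case $\Delta=2$, and a recent account lists all larger values as open~\cite{FGH26}. For strictly $\Delta$-modular IPs, randomized feasibility algorithms were given by N\"agele, Santiago, and Zenklusen~\cite{NSZ22} for $\Delta=3$, and by N\"agele, N\"obel, Santiago, and Zenklusen~\cite{NNSZ23} for $\Delta=4$.

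Much less is known from below. The lower bound usually quoted excludes polynomial time for $\Delta=n^{\varepsilon}$~\cite{AEG16}. It leaves room for a running time of $f(\Delta)\cdot N^{O(1)}$, where $N$ is the input size, and hence for polynomial time well beyond constant $\Delta$. Our first result rules this out, already for strictly $\Delta$-modular IPs and without an objective function. Throughout, $f$ stands for an arbitrary computable function, and ETH is the Exponential Time Hypothesis (see~\cite{CFK15} for background).

\begin{theorem}\label{thm:hard}
Deciding feasibility of strictly $\Delta$-modular IPs is $\Wone$-hard with respect to $\Delta$, even if $\Delta$ is a product of two distinct primes. Moreover, there is no algorithm for this problem with running time
\begin{enumerate}
\item\label{it:eth} $f(\Delta)\cdot N^{o(\log\Delta/\log\log\Delta)}$, unless ETH fails;
\item\label{it:reth} $f(\Delta)\cdot N^{o(\Delta^{1/4})}$, unless randomized ETH fails;
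\item\label{it:bic} $f(\Delta)\cdot N^{o(\sqrt\Delta)}$, unless $k$-Biclique can be solved in time $f(k)\cdot N^{o(k)}$.
\end{enumerate}
\end{theorem}

Here, \emph{$k$-Biclique} asks whether a bipartite graph contains $K_{k,k}$. Consequently, if Conjecture~\ref{conj:main} is true, then it marks the exact boundary of polynomial-time solvability in terms of $\Delta$.

\begin{corollary}\label{cor:unbounded}
Let $h$ be a computable, nondecreasing, and unbounded function. Unless $\FPT=\Wone$, feasibility of strictly $\Delta$-modular IPs with $n$ variables and $\Delta\le h(n)$ cannot be decided in polynomial time.
\end{corollary}

We do not prove Conjecture~\ref{conj:main} for any new value of $\Delta$. Our positive results concern the class of instances in which we locate the hardness, to which we turn next.

\subsection{Group-constrained problems and proof strategy}

As shown in~\cite{NNSZ23}, feasibility of a strictly $\Delta$-modular IP can be rewritten as the following problem with a group of order $\Delta$.

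\begin{problem}{Group-Constrained TU Feasibility (GCTUF)}
Given a TU matrix $T$ with $n$ columns, an integral vector $b$, a finite abelian group $G$, $\gamma\in G^n$, and $r\in G$, find $x\in\Z^n$ with $Tx\le b$ and $\gamma^\top x=r$, or report that none exists.
\end{problem}

We write $\Z_m$ for the cyclic group of order $m$. The case $G=\Z_m$ is a single congruency constraint with modulus $m$.

Seymour's decomposition of TU matrices singles out two main \emph{base blocks}: network matrices and their transposes. For a network matrix and one modulus $m$, the randomized algorithm of~\cite{NSZ22} is polynomial in $N$ and $m$. For transposed network matrices, the algorithm of~\cite{NNSZ23} works for all groups, but enumerates $N^{\Theta(|G|)}$ candidates. All instances behind Theorem~\ref{thm:hard} belong to this second base block, so some growth of the exponent is unavoidable there. Our second result shows that the exponent can nevertheless be far smaller than $|G|$.

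\begin{theorem}\label{thm:algo}
Let $G$ be a finite abelian group whose Sylow $p$-subgroup is cyclic of order $p^k$, and let $t=|G|/p^k$. GCTUF problems with group $G$ and a transposed network matrix can be solved deterministically in time
\[
f(|G|)\cdot N^{2k(t-1)+t+O(1)}\enspace,
\]
where $f$ is a computable function and the constant in the exponent is absolute.
\end{theorem}

For a prime power modulus we have $t=1$, and the problem is fixed-parameter tractable. For a modulus $\Delta$ that is a product of two distinct primes, we take $p$ to be the larger one and obtain an exponent of at most $3\sqrt\Delta+O(1)$. This matches Theorem~\ref{thm:hard}~\ref{it:bic}, whose proof uses only such moduli. For squarefree moduli, the two theorems combine to a complete classification.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal M$ be a decidable set of squarefree integers. Consider GCTUF with a transposed network matrix and group $\Z_m$ for $m\in\mathcal M$, parameterized by $m$. If the second largest prime factors of the composite members of $\mathcal M$ are bounded, the problem is fixed-parameter tractable. Otherwise, it is $\Wone$-hard.
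\end{corollary}

Moduli that are not prime powers were an obstacle in~\cite{NSuZ19,NSZ22}. For feasibility on this base block and a fixed modulus, the obstacle was removed in~\cite{NNSZ23}. Our results show that it reflects a real difference in complexity once the exponent is taken into account. For comparison, we record that \emph{optimization} is hard for prime moduli as well.

\begin{proposition}\label{prop:opt}
Unless ETH fails, strictly $\Delta$-modular IPs cannot be solved to optimality in time $f(\Delta)\cdot N^{o(\Delta)}$, even if $\Delta$ is prime.
\end{proposition}

On our base block, this matches the exponent $O(\Delta)$ that follows from~\cite{NSuZ19,NSZ22}. The proposition is a routine variation of the hardness of cardinality-constrained cuts~\cite{DEF03}, and we claim no novelty for its proof.

All our arguments take place in a partially ordered set (poset) $P$. An \emph{ideal} is a set $X\subseteq P$ such that $u\le v\in X$ implies $u\in X$. We write $\gamma(X)=\sum_{v\in X}\gamma(v)$, and state the lattice problem of~\cite{NNSZ23} in this language.

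\begin{problem}{Group-Constrained Lattice Feasibility (GCLF)}
Given a finite poset $P$, a finite abelian group $G$, labels $\gamma\colon P\to G$, and $r\in G$, find an ideal $X$ with $\gamma(X)=r$, or report that none exists.
\end{problem}

The lower bounds rest on a simple idea. One direct factor of $G$ can force an ideal to \emph{contain} several elements of one kind, while another forces it to \emph{omit} several elements of a second kind. Either demand is easy to meet, but together they encode a biclique.

The algorithm turns this around. If the elements with labels generating the Sylow subgroup have small width, then we can pass to a proper subgroup at no cost in the exponent. If they contain a large antichain, then this antichain can repair the Sylow component of any label, provided we can reach it with the other component correct. The main step is to show that $2(t-1)$ well-chosen elements cut off all large antichains for which this fails.

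\subsection{Further related work}

Conjecture~\ref{conj:main} has a weaker variant for \emph{totally} $\Delta$-modular matrices, in which minors of all sizes are bounded. This variant is known for matrices with two nonzero entries per row or per column~\cite{FJWY25}, and for transposed network matrices with a bounded number of extra rows and columns~\cite{AFJ25}. Our hard instances are not totally $\Delta$-modular, and Theorem~\ref{thm:hard} says nothing about that variant. Tractability and hardness for a different parameter, the imbalanced circuit packing number, are studied in~\cite{Shi26}. Boolean constraint satisfaction problems with a global congruency constraint of fixed modulus are treated in~\cite{BGG19}.

Our reductions start from results of Lin~\cite{Lin18} and Marx~\cite{Mar10}. The algorithm for $k$-Biclique mentioned in Theorem~\ref{thm:hard}~\ref{it:bic} does not exist under the Strongish Planted Clique Hypothesis~\cite{MRS21}.

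\subsection{Structure of the paper}

Section~\ref{sec:reductions} connects IPs, GCTUF, and GCLF. Section~\ref{sec:lower} proves Theorem~\ref{thm:hard}, Corollary~\ref{cor:unbounded}, and Proposition~\ref{prop:opt}. Section~\ref{sec:algo} proves Theorem~\ref{thm:algo} and Corollary~\ref{cor:dichotomy}.

\section{Reducing to and from lattice problems}\label{sec:reductions}

The reductions in this section are those of~\cite{NSZ22,NNSZ23}. We include proofs because we need exponents that do not depend on $G$. For $S\subseteq P$, let $\dn S$ and $\up S$ be the sets of elements that are at most, and at least, some element of $S$.

\begin{observation}\label{obs:implications}
Let $\mathcal F$ be the family of subsets $X$ of a finite set that satisfy given conditions of the forms ``$u\in X\Rightarrow v\in X$'', ``$u\in X$'', and ``$u\notin X$''. In polynomial time, one can either detect that $\mathcal F=\emptyset$, or find a set $Z$ and a poset of \emph{blocks}, which are disjoint from each other and from $Z$, such that
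\[
\mathcal F=\Big\{Z\cup\bigcup_{\beta\in Y}\beta\colon Y\text{ is an ideal of blocks}\Big\}\enspace.
\]
\end{observation}

Indeed, propagate the forced elements, let $Z$ consist of those forced in, and contract the strongly connected components of the remaining implications. Finding $X\in\mathcal F$ with $\gamma(X)=r$ is then a GCLF problem with labels $\gamma(\beta)$ and target $r-\gamma(Z)$.

\begin{lemma}\label{lem:toIP}
A GCLF problem with group $G=\Z_{m_1}\times\dots\times\Z_{m_d}$ can be written in polynomial time as a GCTUF problem with group $G$ and a transposed network matrix, and also as the feasibility problem of a strictly $|G|$-modular IP.
\end{lemma}

\begin{proof}
Characteristic vectors of ideals are the integral solutions of $0\le x\le 1$ and $x_v-x_u\le0$ for $u<v$. The matrix $T$ of this system is a transposed network matrix of full column rank, which gives the first claim.

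For each $i\in[d]$, let $\gamma_i$ and $r_i$ be integer representatives of the $i$-th components of $\gamma$ and $r$. Add an integer variable $s_i$ and two inequalities expressing $\gamma_i^\top x-m_is_i=r_i$. The column of $s_i$ is nonzero only in these two rows, which are negatives of each other. A nonsingular full-size submatrix thus contains exactly one row of each pair. It is block triangular, with determinant $\pm m_1\cdots m_d\cdot\det T'$ for a square submatrix $T'$ of $T$. As $T$ is TU and has full column rank, the matrix is strictly $|G|$-modular.
\end{proof}

We use the standard fact that every sequence of $|G|$ elements of $G$ has a nonempty subsequence with sum zero.

\begin{lemma}\label{lem:toGCLF}
A GCTUF problem with $n$ variables, a transposed network matrix, and a group of order $m\geq 2$ reduces to a GCLF problem with the same group and at most $2m(n+1)$ elements, in time polynomial in $m$ and the input size.
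\end{lemma}

\begin{proof}
Compute a directed tree whose arcs index the columns, and a digraph on the same vertex set $V$ whose arcs index the rows~\cite[Section~20.1]{Sch86}. Fix a root $v_0$. Setting $x_{(v,w)}=z_w-z_v$ on tree arcs gives a linear bijection between $\Z^n$ and the vectors $z\in\Z^V$ with $z_{v_0}=0$. The row of an arc $(v,w)$ becomes $z_w-z_v\le b_{(v,w)}$, and the group constraint becomes $\sum_v z_v\gamma'_v=r$ for suitable $\gamma'_v\in G$. Find an integral solution of the inequalities, or stop if there is none. After translating by it and adjusting $r$, we may assume $b\ge0$.

Let $z$ be a solution minimizing $\sum_v|z_v|$. Write $z=\sum_{j\in\Z}s_j$, where $s_j$ is the indicator of $\{v\colon z_v\ge j\}$ for $j\ge1$, and the negative indicator of $\{v\colon z_v<j\}$ for $j\le0$. On each arc $(v,w)$, all nonzero differences $s_j(w)-s_j(v)$ have the same sign. Since $b\ge0$, every partial sum of the $s_j$ satisfies the inequalities. If $m$ of the $s_j$ were nonzero, we could drop some with total label zero, contradicting minimality. Hence $|z_v|<m$ for all $v$.

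For $v\in V$ and $-m+2\le j\le m-1$, introduce an element $(v,j)$ with label $\gamma'_v$, standing for ``$z_v\ge j$''. Statements with smaller $j$ are true. Require $(v,j+1)\Rightarrow(v,j)$, require $(w,j)\Rightarrow(v,j-b_{(v,w)})$ for each arc, and force $(v_0,0)$ in and $(v_0,1)$ out. Then $z_v$ equals $-m+1$ plus the number of chosen elements $(v,j)$. So the new target is $r+(m-1)\sum_v\gamma'_v$, and Observation~\ref{obs:implications} applies.
\end{proof}

\section{Lower bounds for transposed network constraint matrices}\label{sec:lower}

We rely on the following known results. In \emph{Partitioned Subgraph Isomorphism}, one is given a graph $H$ without isolated vertices, and a graph $F$ whose vertices are partitioned into classes $V_i$ for $i\in V(H)$. The question is whether there are $v_i\in V_i$ with $v_iv_j\in E(F)$ for all $ij\in E(H)$.

\begin{theorem}\label{thm:known}
\leavevmode
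\begin{enumerate}
\item\label{it:lin} $k$-Biclique is $\Wone$-hard. Unless randomized ETH fails, it has no $f(k)\cdot N^{o(\sqrt k)}$-time algorithm~\cite{Lin18}.
\item\label{it:marx} Unless ETH fails, Partitioned Subgraph Isomorphism has no $f(\ell)\cdot N^{o(\ell/\log \ell)}$-time algorithm, where $\ell=|E(H)|$~\cite{Mar10}.
\item\label{it:clique} Unless ETH fails, $k$-Clique has no $f(k)\cdot N^{o(k)}$-time algorithm~\cite{CHKX06}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:biclique}
For all integers $a,b>k$, a $k$-Biclique instance with $n$ vertices reduces in polynomial time to a GCLF problem with $n$ elements and group $\Z_a\times\Z_b$.
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the sides of the graph. Order $P=L\cup R$ by setting $w<v$ whenever $w\in R$ and $v\in L$ are \emph{not} adjacent. A set $X\subseteq P$ is an ideal if and only if $S=X\cap L$ is completely joined to $S'=R\setminus X$. Give label $(1,0)$ to the elements of $L$ and label $(0,1)$ to those of $R$, and let $r=(k,|R|-k)$. Then $\gamma(X)=r$ if and only if
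\[
|S|\equiv k \pmod a\qquad\text{and}\qquad |S'|\equiv k\pmod b\enspace.
\]
A copy of $K_{k,k}$ with sides $S$ and $S'$ gives the solution $S\cup(R\setminus S')$. Conversely, as $a,b>k$, every solution has $|S|\ge k$ and $|S'|\ge k$, so the graph contains $K_{k,k}$.
\end{proof}

With more direct factors, each demand can be checked separately. This gives a reduction that does not need Lin's theorem.

\begin{lemma}\label{lem:psi}
Partitioned Subgraph Isomorphism reduces in polynomial time to GCLF with group $\Z_2^d$, where $d=|V(H)|+|E(H)|$.
\end{lemma}

\begin{proof}
Let $\varepsilon_i$ for $i\in V(H)$ and $\varepsilon_{ij}$ for $ij\in E(H)$ be the unit vectors of $\Z_2^d$. The poset contains each vertex of $V_i$, with label $\varepsilon_i$. For $ij\in E(H)$, it also contains each edge $uv$ of $F$ with $u\in V_i$ and $v\in V_j$, with label $\varepsilon_{ij}$. This edge lies above all vertices of $(V_i\cup V_j)\setminus\{u,v\}$, and there are no other relations. The target is
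\[
r=\sum_{i\in V(H)}(|V_i|-1)\,\varepsilon_i+\sum_{ij\in E(H)}\varepsilon_{ij}\enspace.
\]
Given a solution $(v_i)$, the edges $v_iv_j$ for $ij\in E(H)$ and all vertices other than the $v_i$ form an ideal with label $r$.

Conversely, an ideal $X$ with label $r$ omits an odd number of vertices of each $V_i$. Let $v_i$ be one of them. For each $ij\in E(H)$, the ideal contains an edge $uv$ with $u\in V_i$ and $v\in V_j$, and hence all of $(V_i\cup V_j)\setminus\{u,v\}$. This forces $u=v_i$ and $v=v_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Bertrand's postulate, there are primes $k<a\le 2k$ and $a<b\le2a$. Lemmas~\ref{lem:biclique} and~\ref{lem:toIP} reduce $k$-Biclique in polynomial time to feasibility of a strictly $\Delta$-modular IP with $\Delta=ab\le8k^2$. With Theorem~\ref{thm:known}~\ref{it:lin}, this gives $\Wone$-hardness and parts~\ref{it:reth} and~\ref{it:bic}. Lemmas~\ref{lem:psi} and~\ref{lem:toIP} produce instances with $\ell\le\log_2\Delta\le3\ell$, so part~\ref{it:eth} follows from Theorem~\ref{thm:known}~\ref{it:marx}.
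\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Given a strictly $\Delta$-modular IP, compute $n_0$ with $h(n_0)\ge\Delta$. Add $n_0$ variables, each fixed to zero by two bound constraints. This preserves feasibility and strict $\Delta$-modularity. A polynomial-time algorithm for the padded instance would be a fixed-parameter algorithm for the original one, contradicting Theorem~\ref{thm:hard}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $(V,E)$ be a $k$-Clique instance with $|V|\ge k$, and let $m$ be a prime with $k<m\le2k$. Order $V\cup E$ by placing each edge above its endpoints. Vertices get label $1\in\Z_m$ and cost $|E|+1$, edges get label $0$ and cost $-1$, and the target is $k$. A feasible ideal has at least $k$ vertices, and a cheapest one has exactly $k$. So the optimum is $k(|E|+1)-\binom k2$ if and only if there is a $k$-clique. Apply Lemma~\ref{lem:toIP} and Theorem~\ref{thm:known}~\ref{it:clique}.
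\end{proof}

\section{Approaching GCLF problems and a proof of Theorem~\ref{thm:algo}}\label{sec:algo}

By Lemma~\ref{lem:toGCLF}, it suffices to solve GCLF problems within the stated time, with $N=|P|$. Write
\[
G=\Z_q\times K,\qquad q=p^k,\qquad |K|=t,\qquad m=qt\enspace,
\]
where $p$ does not divide $t$. For $v\in P$, let $\pi(v)\in K$ be the second component of $\gamma(v)$, and let $r_K$ be the second component of $r$. The component in $K$ will be handled by the enumeration of~\cite{NNSZ23}.

\begin{lemma}[\cite{NNSZ23}]\label{lem:enum}
GCLF problems with a group $K$ of order $t$ can be solved in time $f(t)\cdot N^{t+O(1)}$.
\end{lemma}

\begin{proof}
Any set of maximal elements can be removed from an ideal. By the zero-sum fact, an inclusion-wise minimal solution thus has fewer than $t$ maximal elements. Try $\dn S$ for all $S$ with $|S|<t$.
\end{proof}

Suppose from now on that $k\ge1$. Let $G'=p\Z_q\times K$, which has index $p$ in $G$, and let $\rho\colon G\to\Z_p$ be a homomorphism with kernel $G'$. We call an element of $P$ \emph{primitive} if its label lies outside $G'$. The algorithm distinguishes whether the primitive elements contain a large antichain.

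\subsection{Reducing to a subgroup when the primitive elements have small width}

\begin{lemma}\label{lem:narrow}
Suppose the primitive elements are partitioned into chains $C_1,\dots,C_w$. In time $p^w$ times a polynomial, one can construct at most $p^w$ GCLF problems with group $G'$, each with at most $|P|$ elements, such that the given problem is feasible if and only if one of them is. Solutions can be translated back in polynomial time.
\end{lemma}

\begin{proof}
For each $c\in\Z_p^w$ with $\sum_ic_i=\rho(r)$, let $\mathcal F_c$ be the family of ideals $X$ with $\rho(\gamma(X\cap C_i))=c_i$ for all $i$. Every solution lies in one of these families.

Fix $c$, and let $C_i=\{x_1<\dots<x_\ell\}$ with $\ell\geq 1$. An ideal meets $C_i$ in a prefix. The condition on $C_i$ therefore just forbids certain prefix lengths $j$. We forbid $j=0$ by requiring $x_1\in X$, and $j=\ell$ by requiring $x_\ell\notin X$. Any other length $j$ is forbidden by $x_j\in X\Rightarrow x_{j+1}\in X$. So Observation~\ref{obs:implications} applies to $\mathcal F_c$. Discard $c$ if $\mathcal F_c$ is empty, and otherwise consider the set $Z$ and the poset of blocks.

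Every $X\in\mathcal F_c$ satisfies $\rho(\gamma(X))=\rho(r)$. As $Z\in\mathcal F_c$, we get $r-\gamma(Z)\in G'$. Each block is the difference of two nested members of $\mathcal F_c$, so its label lies in $G'$ as well. The problem on the blocks is thus a GCLF problem with group $G'$.
\end{proof}

\subsection{Exploiting large antichains}

\begin{definition}
An ideal $Y$ \emph{exposes} a set $A$ if $A\cap Y=\emptyset$ and $Y$ contains every element that is strictly below an element of $A$.
\end{definition}

In this situation, $Y\cup A'$ is an ideal for every $A'\subseteq A$.

\begin{lemma}\label{lem:wide}
Let $A$ be an antichain of $m$ primitive elements with the same label. In time $f(m)\cdot N^{t+O(1)}$, one can decide whether some ideal $Y$ with $\pi(Y)=r_K$ exposes $A$, and in that case find a solution of the GCLF problem.
\end{lemma}

\begin{proof}
Exposing $A$ means that certain elements are forced in and others out. By Observation~\ref{obs:implications}, finding $Y$ is a GCLF problem with group $K$, which we solve by Lemma~\ref{lem:enum}.

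Given $Y$, we have $r-\gamma(Y)\in\Z_q\times\{0\}$. Let $(h_1,h_2)$ be the common label of $A$. Then $t\cdot(h_1,h_2)=(th_1,0)$ generates $\Z_q\times\{0\}$, because $p$ divides neither $t$ nor $h_1$. Hence adding $jt$ elements of $A$ to $Y$, for a suitable $j\in\{0,\dots,q-1\}$, gives an ideal with label $r$.
\end{proof}

A large antichain alone does not suffice. There may be no ideal that exposes a large part of it and has the right label in $K$, even though the problem is feasible. This is the source of the hardness in Lemma~\ref{lem:biclique}.

\subsection{Cutting off the antichains that do not help}

We now show that all such antichains can be removed by fixing few elements, without losing a given solution. We begin with a one-sided statement. Its proof grows a set of subset sums while tracking its stabilizer, a standard device in additive combinatorics.

\begin{lemma}\label{lem:pins}
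Let $Q$ be a finite poset with labels $\pi\colon Q\to K$. There is a set $B\subseteq Q$ with $|B|\le t-1$ such that the following holds. Every antichain $A\subseteq Q\setminus\up B$ has a subset $A'$ with $|A'|\ge|A|/t$ that is exposed by an ideal $Y$ with $\pi(Y)=0$.
\end{lemma}

\begin{proof}
We choose elements $b_1,b_2,\dots$ one at a time. Given $b_1,\dots,b_i$, define
\[
\Sigma_i=\Big\{\sum_{j\in J}\pi(b_j)\colon J\subseteq[i]\Big\},\qquad
H_i=\{h\in K\colon \Sigma_i+h=\Sigma_i\},\qquad
Q_i=Q\setminus\up\{b_1,\dots,b_i\}\enspace.
\]
The set $Q_i$ is an ideal and $H_i$ is a subgroup. Since $0\in\Sigma_i$, we have $H_i\subseteq\Sigma_i$. If $Q_i$ has an element with label outside $H_i$, let $b_{i+1}$ be a minimal such element. Otherwise stop, and set $s=i$ and $B=\{b_1,\dots,b_s\}$.

As $\pi(b_{i+1})\notin H_i$, the set $\Sigma_{i+1}$ is strictly larger than $\Sigma_i$. So $s\le t-1$. By construction:
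\begin{enumerate}[label=(\alph*)]
\item\label{it:below} for $i<s$, all elements strictly below $b_{i+1}$ have labels in $H_i$;
\item\label{it:rest} all elements of $Q_s$ have labels in $H_s$.
\end{enumerate}

\smallskip
\noindent\emph{Claim. Let $0\le i\le s$, let $Y_0$ be an ideal containing none of $b_1,\dots,b_i$, and let $\sigma\in\Sigma_i$. Then there is $J\subseteq[i]$ such that $Y=Y_0\cup\dn\{b_j\colon j\in J\}$ satisfies $\pi(Y)=\pi(Y_0)+\sigma$.}
\smallskip

We use induction on $i$, where $i=0$ is trivial. If $\sigma\in\Sigma_{i-1}$, the induction hypothesis applies directly. Otherwise, $\sigma=\sigma'+\pi(b_i)$ with $\sigma'\in\Sigma_{i-1}$. The ideal $Y_1=Y_0\cup\dn\{b_i\}$ contains none of $b_1,\dots,b_{i-1}$, because $b_i\in Q_{i-1}$. By~\ref{it:below} and $b_i\notin Y_0$,
\[
\pi(Y_1)=\pi(Y_0)+\pi(b_i)+h\quad\text{for some }h\in H_{i-1}\enspace.
\]
As $\sigma'-h\in\Sigma_{i-1}$, we can apply the induction hypothesis to $Y_1$ and $\sigma'-h$. This proves the claim.

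Now let $A\subseteq Q_s$ be an antichain. For $a\in A$, let $i(a)$ be the largest $i\in\{0,\dots,s\}$ such that $a$ is below none of $b_1,\dots,b_i$. There are at most $t$ possible values, so for some $i$ the set $A'=\{a\in A\colon i(a)=i\}$ has at least $|A|/t$ elements. Let $Y_0$ consist of all elements strictly below an element of $A'$. This is an ideal, it exposes $A'$, and it avoids $B$ because it lies in $Q_s$.

All labels in $Y_0$ belong to $H_i$. For $i=s$, this is~\ref{it:rest}. For $i<s$, every element of $A'$ is below $b_{i+1}$, and it follows from~\ref{it:below}. Hence $-\pi(Y_0)\in H_i\subseteq\Sigma_i$, and the claim gives an ideal $Y\supseteq Y_0$ with $\pi(Y)=0$. Every element of $Y\setminus Y_0$ lies in $\dn\{b_1,\dots,b_i\}$, which is disjoint from $A'$. So $Y$ still exposes $A'$.
\end{proof}

Applying this on both sides of an ideal gives the statement we need.

\begin{lemma}\label{lem:twosided}
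For every ideal $X$ of $P$, there are $I\subseteq X$ and $O\subseteq P\setminus X$ with $|I|,|O|\le t-1$ such that the following holds. Every antichain $A\subseteq P\setminus(\dn I\cup\up O)$ of $2tm$ elements with the same label has a subset of size $m$ that is exposed by an ideal $Y$ of $P$ with $\pi(Y)=\pi(X)$.
\end{lemma}

\begin{proof}
Let $O$ be the set given by Lemma~\ref{lem:pins} for the poset $P\setminus X$. Let $I$ be the set given by Lemma~\ref{lem:pins} for the poset $X$ with the reversed order. At least one of $A\setminus X$ and $A\cap X$ has $tm$ or more elements.

If $|A\setminus X|\ge tm$, we obtain $m$ elements of $A$ that are exposed, within $P\setminus X$, by an ideal $Y'$ with $\pi(Y')=0$. Then $Y=X\cup Y'$ is as required.

If $|A\cap X|\ge tm$, we obtain $A'\subseteq A\cap X$ with $|A'|=m$, and a set $U\subseteq X\setminus A'$ with $\pi(U)=0$. The set $U$ is closed upwards within $X$, and contains all elements of $X$ strictly above an element of $A'$. Thus $X\setminus U$ is an ideal of $P$ in which all elements of $A'$ are maximal. Hence $Y=X\setminus(U\cup A')$ is an ideal that exposes $A'$. The $m$ elements of $A'$ have equal labels and $t$ divides $m$, so $\pi(A')=0$ and $\pi(Y)=\pi(X)$.
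\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo}}

We proceed by recursion on $k$. For $k=0$, we use Lemma~\ref{lem:enum}. For $k\ge1$, we consider all pairs $I,O\subseteq P$ with $|I|,|O|\le t-1$ and $\dn I\cap\up O=\emptyset$. Let $P'=P\setminus(\dn I\cup\up O)$. The map $X\mapsto X\setminus\dn I$ is a bijection from the ideals of $P$ that contain $I$ and avoid $O$ to the ideals of $P'$.

By Dilworth's theorem~\cite{Dil50} and a bipartite matching computation, we find a largest antichain of primitive elements of $P'$, together with a partition of these elements into equally many chains. Let $w$ be this number.

\emph{Case 1: $w\ge2tm^2$.} There are at most $m$ labels, so the antichain contains a set $A$ of $2tm$ elements with the same label. We apply Lemma~\ref{lem:wide}, in $P$, to every subset of $A$ of size $m$.

\emph{Case 2: $w<2tm^2$.} We apply Lemma~\ref{lem:narrow} to $P'$ with target $r-\gamma(\dn I)$, and solve the resulting problems recursively. Their group $G'$ has a cyclic Sylow $p$-subgroup of order $p^{k-1}$ and index $t$.

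If a solution is found for some pair, we return it. Otherwise, we report infeasibility.

\smallskip
Every returned ideal has label $r$. Conversely, let $X$ be a solution, and consider the pair $I,O$ that Lemma~\ref{lem:twosided} gives for $X$. It is among the pairs we try, as $\dn I\subseteq X$ and $\up O\cap X=\emptyset$. In Case~1, some subset of $A$ of size $m$ is exposed by an ideal $Y$ with $\pi(Y)=\pi(X)=r_K$, so Lemma~\ref{lem:wide} finds a solution. In Case~2, the set $X\setminus\dn I$ solves the problem on $P'$. So one of the recursive problems is feasible, and we find a solution by induction.

It remains to bound the running time $\tau_k$. There are at most $(N+1)^{2(t-1)}$ pairs. Case~1 considers at most $2^{2tm}$ subsets, and Case~2 makes at most $p^{2tm^2}$ recursive calls on posets with at most $N$ elements. Hence, for a computable function $g$ and an absolute constant $C$,
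\[
\tau_0\le g(m)\,(N+1)^{t+C}\qquad\text{and}\qquad
\tau_k\le g(m)\,(N+1)^{2(t-1)}\big((N+1)^{t+C}+\tau_{k-1}\big)\enspace.
\]
As $k\le\log_2m$, this gives $\tau_k\le f(m)\cdot N^{2k(t-1)+t+O(1)}$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Suppose the second largest prime factors are at most $c$. For $m\in\mathcal M$ with $m>1$, apply Theorem~\ref{thm:algo} with the largest prime factor $p$ of $m$. Then $k=1$ and $t\le c!$, so the exponent is bounded.

Otherwise, given a $k$-Biclique instance, search $\mathcal M$ for a number $m$ with two distinct prime factors $a,b>k$. This takes time depending only on $k$. The group $\Z_m$ has a subgroup isomorphic to $\Z_a\times\Z_b$, so Lemmas~\ref{lem:biclique} and~\ref{lem:toIP} give a parameterized reduction.
\end{proof}

Two questions remain besides Conjecture~\ref{conj:main} itself. We do not know whether fixed-parameter tractability for prime power moduli extends from the base blocks to all TU matrices. We also do not know whether totally $\Delta$-modular IPs are fixed-parameter tractable.

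\begin{thebibliography}{NNSZ23}
\small

\bibitem[AEG$^+$16]{AEG16}
S.~Artmann, F.~Eisenbrand, C.~Glanzer, T.~Oertel, S.~Vempala, and R.~Weismantel.
A note on non-degenerate integer programs with small sub-determinants.
\emph{Operations Research Letters} 44, 2016.

\bibitem[AFJ$^+$25]{AFJ25}
M.~Aprile, S.~Fiorini, G.~Joret, S.~Kober, M.~T.~Seweryn, S.~Weltge, and Y.~Yuditsky.
Integer programs with nearly totally unimodular matrices: the cographic case.
\emph{SODA}, 2025.

\bibitem[AWZ17]{AWZ17}
S.~Artmann, R.~Weismantel, and R.~Zenklusen.
A strongly polynomial algorithm for bimodular integer linear programming.
\emph{STOC}, 2017.

\bibitem[BGG19]{BGG19}
J.~Brakensiek, S.~Gopi, and V.~Guruswami.
CSPs with global modular constraints: algorithms and hardness via polynomial representations.
\emph{STOC}, 2019.

\bibitem[CFK$^+$15]{CFK15}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
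\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[CHKX06]{CHKX06}
J.~Chen, X.~Huang, I.~A.~Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{Journal of Computer and System Sciences} 72, 2006.

\bibitem[DEF$^+$03]{DEF03}
R.~G.~Downey, V.~Estivill-Castro, M.~R.~Fellows, E.~Prieto, and F.~A.~Rosamond.
Cutting up is hard to do: the parameterised complexity of $k$-cut and related problems.
\emph{Electronic Notes in Theoretical Computer Science} 78, 2003.

\bibitem[Dil50]{Dil50}
R.~P.~Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Annals of Mathematics} 51, 1950.

\bibitem[FGH$^+$26]{FGH26}
S.~Fiorini, J.~P.~Gollin, T.~Huynh, S.~Keil, O.~Kwon, S.~Oum, R.~Sharma, and S.~Weltge.
Combinatorial optimization with bounded subdeterminants.
arXiv:2611.13065, 2026.

\bibitem[FJWY25]{FJWY25}
S.~Fiorini, G.~Joret, S.~Weltge, and Y.~Yuditsky.
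Integer programs with bounded subdeterminants and two nonzeros per row.
\emph{Journal of the ACM} 72, 2025.

\bibitem[Lin18]{Lin18}
B.~Lin.
The parameterized complexity of the $k$-biclique problem.
\emph{Journal of the ACM} 65, 2018.

\bibitem[Mar10]{Mar10}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing} 6, 2010.

\bibitem[MRS21]{MRS21}
P.~Manurangsi, A.~Rubinstein, and T.~Schramm.
The strongish planted clique hypothesis and its consequences.
\emph{ITCS}, 2021.

\bibitem[NNSZ23]{NNSZ23}
M.~N\"agele, C.~N\"obel, R.~Santiago, and R.~Zenklusen.
Advances on strictly $\Delta$-modular IPs.
\emph{IPCO}, 2023. arXiv:2302.07029.

\bibitem[NSZ19]{NSuZ19}
M.~N\"agele, B.~Sudakov, and R.~Zenklusen.
Submodular minimization under congruency constraints.
\emph{Combinatorica} 39, 2019.

\bibitem[NSZ22]{NSZ22}
M.~N\"agele, R.~Santiago, and R.~Zenklusen.
Congruency-constrained TU problems beyond the bimodular case.
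\emph{SODA}, 2022. arXiv:2109.03148.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[She97]{She97}
V.~N.~Shevchenko.
\emph{Qualitative Topics in Integer Linear Programming}. American Mathematical Society, 1997.

\bibitem[Shi26]{Shi26}
Y.~Shi.
Integer programming parametrized by imbalanced circuit packing.
arXiv:2611.11046, 2026.

\end{thebibliography}

\end{document}
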